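\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[letterpaper,margin=2.8cm]{geometry}

\newcommand{\defn}[1]{\textit{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\title{Arbitrarily partitionable trees are hard to recognize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph with $n$ vertices is arbitrarily partitionable if it can be split into connected subgraphs of any prescribed orders adding up to $n$. For a tree, this says that every power sum of degree $n$ occurs in its chromatic symmetric function. We prove that no polynomial-time algorithm recognizes arbitrarily partitionable trees unless $\mathsf{FPT}=\mathsf{W}[1]$, even among caterpillars of maximum degree three. The exponential time hypothesis rules out time $n^{o(\log\log n)}$, and a nondeterministic analogue rules out membership in $\mathsf{NP}$. Unconditionally, we construct trees that fail for exactly one partition, and this partition can have arbitrarily many distinct parts.
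\end{abstract}
\maketitle

\section{Introduction}

In 2002, motivated by the problem of sharing a network among several users, Barth, Baudon and Puech \cite{BBP} considered the following property. Let $G$ be a graph with $n$ vertices and let $\lambda=(\lambda_1,\ldots,\lambda_l)$ be a partition of $n$. A \emph{connected partition of type $\lambda$} is a partition of $V(G)$ into sets of sizes $\lambda_1,\ldots,\lambda_l$, each inducing a connected subgraph. The graph is \emph{arbitrarily partitionable} (also called \emph{decomposable}, or \emph{arbitrarily vertex decomposable}) if it has a connected partition of every type. The same notion was studied by Hor\v{n}\'ak and Wo\'zniak \cite{HW}. Adding edges preserves the property, so much of the literature concerns trees; see for example \cite{BF,BFR,CGMPW,Rav}.

The property also has an algebraic meaning. By Stanley's power sum expansion \cite{Sta}, the chromatic symmetric function of a tree $T$ is
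\[
X_T=\sum_{\lambda\vdash n}(-1)^{n-\ell(\lambda)}c_\lambda(T)\,p_\lambda ,
\]
where $\ell(\lambda)$ is the number of parts of $\lambda$ and $c_\lambda(T)$ counts the connected partitions of type $\lambda$. Hence $T$ is arbitrarily partitionable exactly when none of these coefficients vanishes. Wolfgang \cite{Wol} showed that this is necessary for $X_T$ to be $e$-positive, and the criterion is a main tool in the study of $e$-positive trees \cite{Tom}.

A basic open question, going back to \cite{BBP,BF}, is whether arbitrarily partitionable trees can be recognized in polynomial time. There are $e^{\Theta(\sqrt n)}$ types to examine, and testing a single given type is $\mathsf{NP}$-complete for trees of maximum degree three \cite{BF} (see also \cite{AFKX}). However, hardness for one type says nothing about recognition, since the trees in such a reduction may fail for other, simpler types.

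The known results on recognition are positive. For spiders with three legs it suffices to test partitions with at most three distinct parts, which gives a polynomial algorithm \cite{BBP}. Barth and Fournier \cite{BF} proved that arbitrarily partitionable trees have maximum degree at most four, and obtained a polynomial algorithm for all spiders. Ravaux \cite{Rav} showed that for a tree of diameter $n-\alpha$ only partitions with fewer than $\alpha$ distinct parts matter, which gives time $n^{O(\alpha)}$. Split graphs can be handled in polynomial time \cite{BKW}, and the trees having the on-line or the recursive version of the property are classified \cite{HTW,BGW}. The method of testing a small family of partitions, and the related question of membership in $\mathsf{NP}$, are discussed by Bensmail and Li \cite{BL}. To our knowledge, no hardness result was known for trees.

In this paper we answer the question in the negative, under standard hypotheses. Theorem~\ref{thm:lower} shows that a polynomial algorithm would imply $\mathsf{FPT}=\mathsf{W}[1]$, and that an algorithm with running time $n^{o(\log\log n)}$ would refute the exponential time hypothesis. It also shows that membership in $\mathsf{NP}$ would give proofs of unsatisfiability of subexponential size. All of this holds for caterpillars of maximum degree three. Theorem~\ref{thm:one} is unconditional: for every odd $k\geq5$ there is such a caterpillar that misses exactly one type, and this type has $k$ distinct parts. Thus no constant bound on the number of distinct parts to be tested is valid for all trees.

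The pendant vertices of a caterpillar forbid certain positions for a cut. We label the vertices of a graph by integers and forbid the sum of the labels on each edge. The labels of a clique then form a missing type, because in any order the first two of them add up to a forbidden position. The difficulty is to make sure that no other type is missing. We achieve this by forbidding only numbers that are twice a prime, all in one short interval. A recurrence argument shows that every clique can be made to fit this restriction.

The paper has five more sections. Section~\ref{sec:prelim} translates the problem into one about partial sums. Section~\ref{sec:window} describes the partitions that can be blocked by a short window of forbidden positions. Section~\ref{sec:labels} constructs the labels, and Section~\ref{sec:primes} finds the primes. Section~\ref{sec:red} gives the reduction and its consequences.

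\section{Preliminaries: Connected partitions and partial sums}\label{sec:prelim}

\subsection{Connected partitions}
We regard a partition $\lambda\vdash n$ as a multiset, so a ``set of parts'' may contain several parts of the same size. The sum of a set $S$ of parts is written $\Sigma S$. A graph \defn{misses} $\lambda$ if it has no connected partition of type $\lambda$. The next observation is standard.

\begin{lemma}\label{lem:ones}
If a graph misses $\lambda$, then it misses every partition obtained from $\lambda$ by replacing two parts $1$ and $a$ with the part $a+1$. In particular, a graph with at least two vertices that is not arbitrarily partitionable misses a partition with all parts at least $2$.
\end{lemma}

\begin{proof}
A connected block with $a+1$ vertices splits into connected blocks of sizes $1$ and $a$: remove a leaf of a spanning tree. For the second assertion, repeat the replacement until no part $1$ is left.
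\end{proof}

\subsection{Caterpillars and forbidden positions}
Let $F\subseteq\{1,\ldots,n-1\}$ contain no two consecutive integers. The tree $C(n,F)$ has vertex set $\{1,\ldots,n\}$. The vertices outside $F$, in increasing order, form a path called the \defn{spine}, and each $f\in F$ is a pendant vertex attached to $f+1$. This is a caterpillar of maximum degree at most three. We say that $\lambda\vdash n$ is \defn{blocked} by $F$ if every ordering of its parts has a partial sum in $F$.

Absorbing each pendant vertex into its neighbor, as in \cite{AMOZ}, turns $C(n,F)$ into a path with vertex weights $1$ and $2$. This leads to the following criterion; compare \cite[Section 3]{Tom}.

\begin{lemma}\label{lem:sums}
Let $\lambda\vdash n$ have all parts at least $2$. Then $C(n,F)$ misses $\lambda$ if and only if $\lambda$ is blocked by $F$.
\end{lemma}

\begin{proof}
An interval of vertices whose last element is not in $F$ is connected. So an ordering with no partial sum in $F$ gives a connected partition into intervals. Conversely, in a connected partition without singletons, each $f\in F$ lies in the block of $f+1$, and each block meets the spine in a subpath. Hence each block is an interval whose last element is not in $F$. Listing the blocks from left to right gives an ordering with no partial sum in $F$.
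\end{proof}

For distinct parts, avoiding $F$ is the setting of the grasshopper problem \cite{Kos}. Repeated parts bring in arithmetic obstructions.

\begin{example}
The set $F=\{6,8,10\}$ blocks $(6,4,2)$, since it contains the sum of any two of these parts. It also blocks the simpler partition $(2,2,2,2,2,2)$.
\end{example}

\begin{example}\label{ex:sieve}
Suppose that $f<f'$ belong to $F$ and that $m\geq2$ divides both $f$ and $n-f'$. Let $\lambda$ consist of copies of $m$ and one part $r$ with $2\leq r\leq m+1$. If the parts placed before $r$ add up to at least $f$, then $f$ is a partial sum. Otherwise the partial sum ending with $r$ is at most $f+1$, and then $f'$ is a partial sum. So $\lambda$ is blocked. Any reduction to these caterpillars must avoid this for all $m$ at once, which is the reason for using primes.
\end{example}

\subsection{Complexity background}
We refer to \cite{Cyg} for the following facts. In \textsc{Multicolored Clique} we are given a graph whose vertices are divided into $k$ independent classes, and we ask for a clique with $k$ vertices. The problem is $\mathsf{W}[1]$-hard. Hence an algorithm with running time $g(k)N^{O(1)}$ on graphs with $N$ vertices, for a computable $g$, would imply $\mathsf{FPT}=\mathsf{W}[1]$. By adding classes that consist of one vertex adjacent to all others, we may assume that $k$ is odd and at least $5$.

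The \defn{exponential time hypothesis} implies that $3$-colorability of graphs with $v$ vertices cannot be decided in time $2^{o(v)}$ \cite{IPZ}. Satisfiability of a $3$-CNF formula with $m$ clauses reduces in polynomial time to $3$-colorability of a graph with $O(m)$ vertices.

Throughout the paper, $k\geq5$ is an odd integer, and constants in $O(\cdot)$ are absolute.

\section{On the partitions blocked by a short window}\label{sec:window}

The goal of this section is to show that certain sets $F$ can block a partition only through sums of two parts. A \defn{cube} is a set of the form $\{p+\sum_{i\in I}d_i\mid I\subseteq\{1,2,3\}\}$, where $d_1,d_2,d_3$ are positive integers, not necessarily distinct.

\begin{definition}\label{def:window}
The pair $(n,F)$ is a \defn{$k$-window} if there are integers $R\geq k$ and $Y\geq(4R)^4$ such that:
\begin{enumerate}[(a)]
\item $n$ is odd and $kY\leq n\leq kY+kR/2$;
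\item $F\subseteq[2Y,2Y+R]$, and every element of $F$ is twice a prime;
\item $F$ contains no cube.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:window}
Let $(n,F)$ be a $k$-window, and let $\lambda\vdash n$ have all parts at least $2$ and be blocked by $F$. Then $\lambda$ has $k$ parts $x_1,\ldots,x_k$ such that, with $\tau=n-x_1-\cdots-x_k$,
\[
x_i+x_j\in F\quad\text{and}\quad x_i+x_j+\tau\in F\qquad\text{for all }i\neq j.
\]
\end{theorem}

We fix $n,F,Y,R$ and $\lambda$ as in the theorem for the rest of the section, and we let $x$ be a largest part of $\lambda$. Note that $n\geq5Y$.

\begin{lemma}\label{lem:big}
We have $x>4R$.
\end{lemma}

\begin{proof}
Put $B=4R$ and suppose that all parts are at most $B$. Some size $m$ then occurs at least $n/B^2\geq B^2$ times. Reserve $B^2$ parts of size $m$. If $m=2$, also reserve an odd part $a$, which exists because $n$ is odd. If $m\geq3$, put $a=0$.

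Group the other parts into bundles, each consisting of $m$ equal parts, leaving fewer than $m$ parts of each size unused. The sum of a bundle is a multiple of $m$ and is at most $B^2$. The bundles have total sum at least $n-3B^3\geq2Y$.

Start an ordering with $a$, if it is a part. Append bundles until the next one would bring the sum to $2Y$ or more. The sum now lies in $[2Y-B^2,2Y)$ and is congruent to $a$ modulo $m$. Next append the reserved parts of size $m$, which brings the sum to at least $2Y+B^2>2Y+R$. Finish in any order.

Every partial sum in $[2Y,2Y+R]$ is congruent to $a$ modulo $m$. If $m=2$ it is odd. If $m\geq3$ it is a multiple of $m$, whereas an element $2q$ of $F$, with $q\geq Y>B$ prime, has no divisor in $[3,B]$. So the ordering avoids $F$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $S$ be a set of parts and let $y$ be a part outside $S$, with $\Sigma S<2Y\leq\Sigma S+y$. Then $\Sigma S+y\leq2Y+R$. If some part $z$ outside $S\cup\{y\}$ exceeds $R$, then $\Sigma S+y\in F$.
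\end{lemma}

\begin{proof}
If $\Sigma S+y>2Y+R$, then an ordering that begins with $S,y$ avoids $F$. In an ordering that begins with $S,y,z$, the only partial sum that can lie in $F$ is $\Sigma S+y$.
\end{proof}

Call a part \defn{large} if it is at least $x-R$, and \defn{small} otherwise. By Lemma~\ref{lem:big}, large parts exceed $3R$. Let $\tau$ be the sum of the small parts.

\begin{lemma}\label{lem:level}
We have $\tau\leq R$. Moreover, there is an integer $j\geq1$, less than the number of large parts, such that $\Sigma J+\Sigma U\in F$ for every set $J$ of $j$ large parts and every set $U$ of small parts.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:jump} with $S=\emptyset$ shows that $x\leq2Y+R$. So the parts other than $x$ add up to at least $2Y$. Let $S$ be maximal under inclusion among the sets of parts other than $x$ with sum less than $2Y$. There is a part $y$ outside $S\cup\{x\}$, and every such part satisfies
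\[
2Y\leq\Sigma S+y\leq\Sigma S+x\leq2Y+R,
\]
by maximality and Lemma~\ref{lem:jump}. Hence $y$ is large. We have shown that every maximal $S$ contains all the small parts. In particular $\tau<2Y$, so the large parts add up to more than $3Y$.

Now let $S_0$ be maximal among the sets of \emph{large} parts other than $x$ with sum less than $2Y$. If $S_0\cup\{x\}$ contained all the large parts, then $\Sigma S_0+x>3Y$ would contradict Lemma~\ref{lem:jump}. So another large part $y$ remains, and $\Sigma S_0+x\geq\Sigma S_0+y\geq2Y$. Lemma~\ref{lem:jump} gives $\Sigma S_0+x\in F$. Extending $S_0$ to a maximal set $S$ as above adds exactly the small parts. Therefore $\Sigma S_0+\tau+x\leq2Y+R$, and so $\tau\leq R$.

Put $j=|S_0|+1$. Suppose that $J_0$ is a set of $j$ large parts with $\Sigma J_0\in F$. Let $J$ be equal to $J_0$, or obtained from it by exchanging one part for another large part. Then
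\[
2Y-R\leq\Sigma J\leq2Y+2R<n-\tau,
\]
so there is a large part $z$ outside $J$. Let $U$ be any set of small parts. Since $\Sigma J+\Sigma U+z>2Y+R$, Lemma~\ref{lem:jump} forces $\Sigma J+\Sigma U\geq2Y$. For $y\in J$ we have $\Sigma J+\Sigma U-y<2Y$, because $y>3R$ and $\Sigma U\leq R$. A second application of Lemma~\ref{lem:jump} gives $\Sigma J+\Sigma U\in F$. In particular $\Sigma J\in F$. Every set of $j$ large parts is reached from $S_0\cup\{x\}$ by successive exchanges, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $M$ be the number of large parts and let $j$ be as in Lemma~\ref{lem:level}. The average sum of $j$ large parts is $s=j(n-\tau)/M$, and it lies in $[2Y,2Y+R]$. Using Definition~\ref{def:window}(a) and $\tau\leq R$, we get
\[
\left|\frac{2M}{j}-k\right|=\frac{|2(n-\tau)-ks|}{s}\leq\frac{(k+2)R}{2Y}<\frac12 .
\]
Since $k$ is odd, $j\neq1$. If $j=2$, then $M=k$ and the theorem follows from Lemma~\ref{lem:level}.

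Suppose that $j\geq3$. Then $M>9j/4$, so $M\geq j+4$. Take a maximal family of disjoint pairs of large parts, each pair consisting of two different sizes. If it has at most two pairs, then the remaining large parts, at least $j$ in number, all have the same size $y$. Thus $jy\in F$ with $j,y\geq3$, which is impossible for twice a prime. So there are three such pairs. Fix $j-3$ further large parts and add one part from each of the three pairs in all possible ways. The resulting sums form a cube contained in $F$, contrary to Definition~\ref{def:window}(c).
\end{proof}

\section{Encoding a graph by sums of labels}\label{sec:labels}

Let $G$ be a graph with vertex set $V=\{1,\ldots,N\}$, divided into independent classes $V_1,\ldots,V_k$. We label its vertices so that short linear relations among the labels are trivial, using the classical device of writing power sums as digits. We need this to remain true when the labels in each class are multiplied by a small number that is not known in advance.

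Given a positive integer $H$, put
\begin{equation}\label{eq:params}
A=2kH,\qquad D=9HN^7,\qquad R=4HA^kD^8 .
\end{equation}
For $u\in V_i$ define
\[
t_u=\sum_{r=0}^{7}u^rD^r,\qquad s_u=2\,(A^{i-1}+A^kt_u).
\]
Given $\mathbf h=(h_1,\ldots,h_k)\in\{1,\ldots,H\}^k$, the \defn{label} of $u\in V_i$ is $\xi_u=h_is_u$. Since $t_u<D^8$, labels are even positive integers not exceeding $R/2$. For a vector $m$ indexed by $V$ we write $\xi(m)=\sum_um_u\xi_u$. We identify edges and other sets of vertices with their indicator vectors.

\begin{lemma}\label{lem:labels}
For every $\mathbf h\in\{1,\ldots,H\}^k$ the following hold.
\begin{enumerate}[(a)]
\item If $m\in\ZZ^V$ satisfies $\sum_u|m_u|\leq8$ and $\xi(m)=0$, then $m=0$.
\item If $K$ is a $k$-clique and $e,e'$ are edges, then $2\xi(K)\neq(k-2)\xi(e)+2\xi(e')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the fact that if $a_0,\ldots,a_{r-1}$ are integers with $|a_i|<b$ and $b^r$ divides $\sum_i a_ib^i$, then all $a_i$ vanish. Write $m(V_i)=\sum_{u\in V_i}m_u$, and put $w_u=h_im_u$ for $u\in V_i$. Then
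\[
\tfrac12\,\xi(m)=\sum_{i=1}^kh_i\,m(V_i)A^{i-1}+A^k\sum_{r=0}^7\Big(\sum_uw_uu^r\Big)D^r .
\]
Hence, if $\xi(m)=0$ and $|m(V_i)|<2k$ for all $i$, then $m(V_i)=0$ for all $i$.

In (a) this applies, so the second sum vanishes too. Its digits have absolute value at most $8HN^7<D$, and therefore $\sum_uw_uu^r=0$ for $0\leq r\leq7$. At most eight of the $w_u$ are nonzero, so the Vandermonde determinant gives $w=0$.

In (b) take $m=2K-(k-2)e-2e'$. Then $|m(V_i)|\leq k$ for all $i$. Since $k\geq5$, some class $V_i$ meets neither $e$ nor $e'$, and for it $m(V_i)=2$. So $\xi(m)\neq0$.
\end{proof}

For the next two results, let $Y$ be an integer and let
\[
F\subseteq\{2Y+\xi(e)\mid e\in E(G)\}.
\]
By Lemma~\ref{lem:labels}(a), each element of $F$ comes from a unique edge. Moreover, a relation $f_1+f_2=f_3+f_4$ in $F$ implies the same relation among the corresponding edges in $\ZZ^V$.

\begin{lemma}\label{lem:nocube}
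The set $F$ contains no cube.
\end{lemma}

\begin{proof}
Suppose that it contains the cube given by $p,d_1,d_2,d_3$. Let $e$ be the edge of $p$ and let $e+v_i$ be the edge of $p+d_i$. For $i\neq j$, the edge of $p+d_i+d_j$ is then $e+v_i+v_j$. Each $v_i$ is nonzero with coordinate sum zero, so it is negative at some vertex, necessarily an endpoint of $e$. Two of the three vectors, say $v_i$ and $v_j$, are negative at the same endpoint. Then $e+v_i+v_j$ has a negative coordinate, which is absurd.
\end{proof}

\begin{prop}\label{prop:clique}
Let $x_1,\ldots,x_k$ be integers with $x_i+x_j\in F$ for all $i\neq j$. Then one of the following holds:
\begin{enumerate}[(a)]
\item there is a clique $\{u_1,\ldots,u_k\}$ of $G$ with $x_i=Y+\xi_{u_i}$ for all $i$;
\item there is $f\in F$ such that at least $k-2$ of the $x_i$ equal $f/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e_{ij}$ be the edge of $x_i+x_j$. For distinct $i,j,p,q$ we have $e_{ip}+e_{jq}=e_{iq}+e_{jp}$. It follows that the vector
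\[
\chi_i=\tfrac12\,(e_{ij}+e_{ip}-e_{jp})
\]
does not depend on the choice of distinct $j,p\neq i$. Its coordinates lie in $\frac12\ZZ$ and add up to $1$. Also $\chi_i+\chi_j=e_{ij}$ and $x_i=Y+\xi(\chi_i)$.

Fix a vertex $u$. Any two of the numbers $\chi_1(u),\ldots,\chi_k(u)$ have sum $0$ or $1$. So either all of them are integers or none is; in the second case call $u$ \emph{fractional}. In the first case none of them is negative, since otherwise two of the others would add up to at least $2$. In the second case none exceeds $1/2$, since otherwise two of the others would have a negative sum. Also at most one is negative, so all but at most one equal $1/2$.

If no vertex is fractional, then each $\chi_i$ is the indicator vector of a vertex $u_i$, and (a) holds. Otherwise there are two fractional vertices $a$ and $b$, because the coordinates of $\chi_1$ have an integer sum. At least $k-2\geq3$ indices $i$ satisfy $\chi_i(a)=\chi_i(b)=1/2$. For any two such indices, $e_{ij}$ is the edge $ab$. The corresponding $x_i$ therefore have all their pairwise sums equal to one element $f\in F$, and (b) holds.
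\end{proof}

\section{Primes in prescribed directions}\label{sec:primes}

We now choose the multipliers $h_i$ so that the sums coming from a given clique are all twice a prime. The only property of the primes that we use is their density. The next lemma is Szemer\'edi's cube lemma \cite{Sze} with the directions prescribed.

\begin{lemma}\label{lem:cube}
Let $0<\delta\leq1$ and let $P\subseteq\{1,\ldots,X\}$ have at least $\delta X$ elements. Let $H\geq(7/\delta)^{2^k}$, and let $a_1,\ldots,a_k$ be positive integers with $Ha_i\leq X$. Then there are positive integers $c$ and $h_1,\ldots,h_k\leq H$ such that
\[
c+\sum_{i\in I}h_ia_i\in P\qquad\text{for every }I\subseteq\{1,\ldots,k\}.
\]
\end{lemma}

\begin{proof}
Put $\delta_i=7(\delta/7)^{2^i}$, so that $\delta_0=\delta$ and $\delta_i=\delta_{i-1}^2/7$. Starting from $P_0=P$, we choose $h_i$ so that
\[
P_i=\{c\in P_{i-1}\mid c+h_ia_i\in P_{i-1}\}
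\]
has at least $\delta_iX$ elements. Any $c\in P_k$ then satisfies the conclusion.

Let $m=\lceil4/\delta_{i-1}\rceil$, and note that $m\leq5/\delta_{i-1}\leq H$. The translates $P_{i-1}+ra_i$ with $1\leq r\leq m$ lie in $\{1,\ldots,2X\}$, and their sizes add up to at least $4X$. So the sizes of their pairwise intersections add up to at least $2X$. Two of them, with indices $r<r'$, therefore share at least
\[
\frac{4X}{m^2}\geq\frac{4\delta_{i-1}^2}{25}X\geq\delta_iX
\]
elements. Take $h_i=r'-r$.
\end{proof}

By the prime number theorem, there is a constant $L_0$ such that for every $L\geq L_0$ the interval $(2^L,2^{L+1}]$ contains at least $28\cdot2^L/L^2$ primes.

\begin{coro}\label{coro:primes}
Let $L\geq L_0$ and $H=L^{2^{k+1}}$. Let $a_1,\ldots,a_k$ be positive integers with $Ha_i\leq2^L$. Then there are a prime $Y\in(2^L,2^{L+1}]$ and $h_1,\ldots,h_k\in\{1,\ldots,H\}$ such that $2Y+h_ia_i+h_ja_j$ is twice a prime for all $i\neq j$.
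\end{coro}

\begin{proof}
Apply Lemma~\ref{lem:cube} with $X=2^{L+2}$, $\delta=7/L^2$ and $P=\{2q\mid q\in(2^L,2^{L+1}]\text{ prime}\}$. The case $I=\emptyset$ shows that $c=2Y$ for a prime $Y$ in this interval.
\end{proof}

\section{The complexity of recognizing arbitrarily partitionable trees}\label{sec:red}

\subsection{The reduction}
Let $G$ be as in Section~\ref{sec:labels}. For an integer $L$, put $H=L^{2^{k+1}}$ and define $R$ by \eqref{eq:params}. Let $L$ be the least integer such that $L\geq L_0$ and $2^L\geq(4R)^4$. Since
\[
\log_2(4R)^4=224\log_2N+O(k2^k\log L),
\]
such an integer exists, and
\begin{equation}\label{eq:L}
L=O(\log N+k^22^k).
\end{equation}
Indeed, a term $O(k2^k\log L)$ is at most $L/2$ once $L$ exceeds a sufficiently large constant multiple of $k^22^k$.

\begin{definition}\label{def:family}
For each prime $Y\in(2^L,2^{L+1}]$, each $\mathbf h\in\{1,\ldots,H\}^k$ and each even integer $\sigma\in[0,kR/2]$, put
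\[
n=kY+\sigma,\qquad F=\{2Y+\xi(e)\mid e\in E(G)\text{ and }2Y+\xi(e)\text{ is twice a prime}\}.
\]
The list $\TT(G)$ consists of the trees $C(n,F)$ for those choices that satisfy
\begin{equation}\label{eq:keep}
n-(k-2)f/2\notin F\qquad\text{for all }f\in F.
\end{equation}
\end{definition}

The elements of $F$ are even and less than $n$, so $C(n,F)$ is defined. The number $n$ is odd, and $F$ contains no cube by Lemma~\ref{lem:nocube}. Hence $(n,F)$ is a $k$-window with parameters $Y$ and $R$.

\begin{prop}\label{prop:sound}
Suppose that a tree in $\TT(G)$ misses a partition $\lambda$ with all parts at least $2$. Then $G$ has a clique $\{u_1,\ldots,u_k\}$ such that $Y+\xi_{u_1},\ldots,Y+\xi_{u_k}$ are parts of $\lambda$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sums}, $\lambda$ is blocked. Take $x_1,\ldots,x_k$ and $\tau$ from Theorem~\ref{thm:window} and apply Proposition~\ref{prop:clique}. Suppose that alternative (b) holds, say with $x_3=\cdots=x_k=f/2$. Then
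\[
n-(k-2)f/2=x_1+x_2+\tau\in F,
\]
contrary to \eqref{eq:keep}. So alternative (a) holds.
\end{proof}

\begin{prop}\label{prop:complete}
If $K=\{u_1,\ldots,u_k\}$ is a clique of $G$, then some tree in $\TT(G)$ has $\sigma=\xi(K)$ and misses the partition with parts $Y+\xi_{u_1},\ldots,Y+\xi_{u_k}$.
\end{prop}

\begin{proof}
We may assume that $u_i\in V_i$. Since $Hs_u\leq R\leq2^L$ for all $u$, Corollary~\ref{coro:primes} applies with $a_i=s_{u_i}$. It provides $Y$ and $\mathbf h$ such that $2Y+\xi_{u_i}+\xi_{u_j}\in F$ for all $i\neq j$. Take $\sigma=\xi(K)$, which is even and at most $kR/2$.

A violation of \eqref{eq:keep} would give edges $e,e'$ with $2\xi(K)=(k-2)\xi(e)+2\xi(e')$, and Lemma~\ref{lem:labels}(b) excludes this. So $C(n,F)$ belongs to $\TT(G)$. The numbers $Y+\xi_{u_i}$ add up to $n$, and in every ordering of them the second partial sum lies in $F$. Lemma~\ref{lem:sums} completes the proof.
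\end{proof}

\begin{theorem}\label{thm:reduction}
The list $\TT(G)$ can be computed deterministically in time $2^{O(k^22^k)}N^{O(1)}$. Its members are caterpillars of maximum degree at most three. All of them are arbitrarily partitionable if and only if $G$ has no clique with $k$ vertices.
\end{theorem}

\begin{proof}
There are $2^{O(L)}$ choices in Definition~\ref{def:family}, because $H^k\leq R\leq2^L$ and $k\leq R$. Each tree has $2^{O(L)}$ vertices and can be built in time $2^{O(L)}$. So the running time follows from \eqref{eq:L}. The last assertion follows from Lemma~\ref{lem:ones} and Propositions~\ref{prop:sound} and~\ref{prop:complete}.
\end{proof}

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
Consider the problem of deciding whether a given caterpillar with $n$ vertices and maximum degree at most three is arbitrarily partitionable.
\begin{enumerate}[(a)]
\item If it can be solved in polynomial time, then $\mathsf{FPT}=\mathsf{W}[1]$.
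\item If it can be solved in time $n^{o(\log\log n)}$, then the exponential time hypothesis fails.
\item If it belongs to $\mathsf{NP}$, then unsatisfiability of $3$-CNF formulas with $m$ clauses can be certified in nondeterministic time $2^{O(m/\log m)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), testing every member of $\TT(G)$ solves \textsc{Multicolored Clique} in time $2^{O(k^22^k)}N^{O(1)}$.

For (b) and (c) we use the usual reduction from coloring to cliques. Let $\Gamma$ be a graph with $v$ vertices, where $v$ is large, and let $k$ be the largest odd integer not exceeding $\frac12\log_2v$. Split $V(\Gamma)$ into $k$ groups of size at most $\lceil v/k\rceil$. Let $V_i$ be the set of proper $3$-colorings of the $i$-th group; we may assume that these sets are nonempty. Join two colorings of different groups when together they are proper. The resulting graph $G$ has a $k$-clique exactly when $\Gamma$ is $3$-colorable.

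Here $\log N=O(v/\log v)$ and $k^22^k=O(\sqrt v\log^2v)$. Thus $\TT(G)$ is computed in time $2^{O(v/\log v)}$, and this also bounds the number and the orders of its members. In particular, each order $n$ satisfies $\log\log n=O(\log v)$.

An algorithm as in (b) tests all the members in total time $2^{O(v/\log v)\cdot o(\log v)}=2^{o(v)}$, and so decides $3$-colorability within this time. Under the hypothesis of (c), we can certify that $\Gamma$ is not $3$-colorable by giving one certificate for each member of $\TT(G)$. This takes nondeterministic time $2^{O(v/\log v)}$. A formula with $m$ clauses reduces to a graph with $v=O(m)$ vertices, which proves (c).
\end{proof}

By the sparsification lemma \cite{IPZ}, the conclusion of (c) would refute the nondeterministic strong exponential time hypothesis of \cite{CGIMPS}. Under that hypothesis, arbitrarily partitionable trees have no characterization that can be verified in polynomial time. The three bounds apply equally to deciding whether all power sum coefficients of the chromatic symmetric function of a given tree are nonzero.

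\subsection{Trees missing exactly one partition}
Our last result needs no hypothesis from complexity theory.

\begin{theorem}\label{thm:one}
For every odd $k\geq5$ there is a caterpillar $T$ of maximum degree three, with $n\leq2^{O(k^22^k)}$ vertices, that misses exactly one partition $\pi$ of $n$. The partition $\pi$ has $k$ parts, all distinct. Equivalently, $p_\pi$ is the only power sum of degree $n$ that does not occur in $X_T$.
\end{theorem}

\begin{proof}
Let $G$ be the complete graph with $k$ vertices, and let $T$ and $\pi$ be the tree and the partition given by Proposition~\ref{prop:complete}. The bound on $n$ follows from \eqref{eq:L}, and the parts of $\pi$ are distinct by Lemma~\ref{lem:labels}(a). By Proposition~\ref{prop:sound}, a missing partition without parts equal to $1$ contains all the parts of $\pi$, so it equals $\pi$.

Suppose that $T$ misses a partition with exactly $t\geq1$ parts equal to $1$. Its other parts form a partition $\mu$, which is nonempty because no graph misses $(1,\ldots,1)$. By Lemma~\ref{lem:ones}, adding $t$ to any one part of $\mu$ gives a missing partition, and hence gives $\pi$. Adding $t$ to the largest part and adding it to the smallest part can give the same result only if all parts of $\mu$ are equal. But then $\pi$ has repeated parts, a contradiction.
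\end{proof}

Thus a test of arbitrary partitionability by a family of partitions must, for infinitely many $n$, include partitions with at least $(1-o(1))\log_2\log_2n$ distinct parts.

We have not shown that the problem is $\mathsf{NP}$-hard or $\mathsf{coNP}$-hard, and Example~\ref{ex:sieve} is an obstacle to doing so with denser sets $F$. The exponent $\log\log n$ in Theorem~\ref{thm:lower} comes from Lemma~\ref{lem:cube}, which controls all $2^k$ subset sums although only the sums of pairs are needed. This leaves the exact running time open.

\begin{question}
Can arbitrarily partitionable trees be recognized in quasi-polynomial time?
\end{question}

\end{document}
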